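\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\dimM}{\dim_{\mathrm M}}
\newcommand{\udim}{\overline{\dim}_{\mathrm M}}
\newcommand{\ldim}{\underline{\dim}_{\mathrm M}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}

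\title{A universal chaos game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which driving measure makes the chaos game converge fastest, and show that in wide generality the answer does not depend on the fractal. Running the Lempel--Ziv decoder on random input gives a mixing shift invariant measure which depends only on the number of maps. For every contracting iterated function system, its cover time exponent is at most the Minkowski dimension of every Bernoulli, Gibbs or continuous place-dependent measure. It attains the smallest conceivable exponent, the Minkowski dimension of the attractor, simultaneously for self-conformal sets with the open set condition, overlapping systems on an interval, self-affine sponges, and a class of dominated planar self-affine sets. We also prove that this has a limit: there is a family of strongly separated self-affine sets in $\R^4$ for which every fixed driver is polynomially too slow on almost every member.
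\end{abstract}

\maketitle

\section{Introduction}

Let $\F=\{f_1,\ldots,f_N\}$ be an \emph{iterated function system} (IFS) of contractions, with attractor $\Lambda=\bigcup_i f_i(\Lambda)$. Barnsley's \emph{chaos game} \cite{Barnsley} draws $\Lambda$ by plotting a single orbit $x_t=f_{i_t}(x_{t-1})$, where the \emph{driver} $\ii=i_1i_2\ldots$ is sampled from a shift invariant measure. A picture at resolution $r$ needs at least as many points as there are balls in a minimal $r$-cover of $\Lambda$. The problem is to choose the measure so that not many more are used.

Jurga and Morris \cite{JM} solved this problem for self-similar sets with the open set condition, where the right probabilities are read off from the contraction ratios. B\'ar\'any, Jurga and Kolossv\'ary \cite{BJK} proved that, for very general systems and exponentially mixing measures, the exponent of the cover time is the Minkowski dimension of the projected measure. They found the best Bernoulli measures for Bedford--McMullen carpets, and showed that these are polynomially slower than the covering number unless the fibres are uniform. They asked whether some invariant measure closes this gap, and proposed the K\"aenm\"aki measure as the optimal choice for irreducible self-affine sets.

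Deterministic drivers were studied by Le\'sniak, Snigireva and Strobin \cite{LSS1,LSS2} and by Caban and Strobin \cite{CS}. Champernowne and de Bruijn sequences have the optimal exponent for separated similarities with equal ratios. For an arbitrary IFS, one can compute an $r$-net of the attractor and concatenate addresses of its points. Apart from the equicontractive case, these optimal drivers are all fitted to the system at hand. We show that such fitting is unnecessary for many of the standard classes of fractals, and unavoidable for general self-affine sets.

\subsection*{Setup}
Fix $N\geq2$. The maps $f_i$ act on a closed subset of $\R^d$ and have Lipschitz constants at most $\rho<1$. We assume that the diameter $|\Lambda|$ is positive and that $x_0\in\Lambda$. Put $\Sigma=\{1,\ldots,N\}^{\N}$, let $\Sigma_n$ be the set of words of length $n$, and let $\Sigma^+=\bigcup_{n\geq1}\Sigma_n$. For $w=w_1\ldots w_n$ we write $|w|=n$, $\rev w=w_n\ldots w_1$ and $f_w=f_{w_1}\circ\cdots\circ f_{w_n}$, and $[w]$ is the cylinder of $w$. The natural projection is $\pi(\jj)=\lim_n f_{\jj|n}(x_0)$, and the elements of $\pi^{-1}(x)$ are the \emph{codings} of $x$.

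The \emph{cover time} $T_r(\ii,x_0)$ is the least $t$ for which the open balls $B(x_0,r),\ldots,B(x_t,r)$ cover $\Lambda$. If $N_r$ is the least number of open balls of radius $r$, centred in $\Lambda$, which cover $\Lambda$, then
\begin{equation}\label{eq:trivial}
T_r(\ii,x_0)+1\geq N_r\qquad\text{for every driver }\ii.
\end{equation}
The upper and lower limits of $\log N_r/\log(1/r)$ are the Minkowski dimensions $\udim\Lambda$ and $\ldim\Lambda$.

For a measure $\mu$ on $\Sigma$ invariant under the shift $\sigma$, define its reversal by $\rev\mu([w])=\mu([\rev w])$, and put
\[
\nu_\mu=\pi_*\rev\mu,\qquad m_\mu(r)=\min_{x\in\Lambda}\nu_\mu(B(x,r)).
\]
The upper and lower limits of $\log m_\mu(r)/\log r$ as $r\to0$ are the Minkowski dimensions $\udim\nu_\mu$ and $\ldim\nu_\mu$ of \cite{FFK}. They are never smaller than the corresponding dimensions of $\Lambda$. The measure $\mu$ has \emph{one-sided exponential decay} if, for some $K,\gamma>0$, all words $u,v$ and all $n\geq|u|$,
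\begin{equation}\label{eq:decay}
\mu([u]\cap\sigma^{-n}[v])\leq\big(1+Ke^{-\gamma(n-|u|)}\big)\mu([u])\mu([v]).
\end{equation}
By \cite[Theorem 2.1]{BJK}, if \eqref{eq:decay} holds and $\Lambda$ has positive lower dimension, then the upper and lower limits of $\log T_r/\log(1/r)$ are almost surely $\udim\nu_\mu$ and $\ldim\nu_\mu$.

\subsection*{Main contribution}
We construct one measure $\mu_*$, depending only on $N$. On every IFS, the exponent of its chaos game is no larger than that of any measure covered by \cite[Theorem 2.1]{BJK} (Theorem~\ref{thm:compare}). A single $\mu_*$-typical driver satisfies
\[
T_r(\ii,x_0)=N_r\cdot r^{o(1)}
\]
for all systems in four uncountable classes at once (Theorem~\ref{thm:optimal}). These include all Bedford--McMullen carpets. On the other hand, no driver has this property for all self-affine sets in $\R^4$ (Theorem~\ref{thm:four}).

\subsection{The Lempel--Ziv driver}\label{sec:driver}
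Choose an integer $c\geq1$ with probability $\kappa c^{-4}$, where $\kappa=1/\zeta(4)$. Let $Y_0$ be the empty word. For $j=1,\ldots,c$, pick an index $l\in\{0,\ldots,j-1\}$ and a letter $i$, uniformly and independently of all other choices, and set $Y_j=Y_l\,i$. Put
\[
W=Y_1Y_2\ldots Y_c,\qquad P(w)=\mathbb P(W=w).
\]
Since $|W|\leq c^2$, we have $\E|W|<\infty$. Our chaos game applies $f_{W_1},f_{W_2},\ldots$, one map $f_i$ at a time, where the $W_j$ are independent copies of $W$. Thus its driver is $\rev{W_1}\rev{W_2}\ldots$.

Let $\mu_*$ be the law of the stationary version of this process. Precisely, consider the Markov chain on pairs $(w,k)$, $1\leq k\leq|w|$, which increases $k$ by one until $k=|w|$ and then jumps to $(w',1)$ with probability $P(w')$. Start it from its stationary distribution $P(w)/\E|W|$, and in the state $(w,k)$ output the $k$-th letter of $\rev w$. The chain is irreducible and aperiodic, so $\mu_*$ is invariant and mixing. By construction,
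\begin{equation}\label{eq:mustar}
\rev{\mu_*}([w])\geq P(w)/\E|W|.
\end{equation}
Conditioning $W$ on $|W|\leq M$ gives in the same way a measure $\mu_M$. It is the output of a finite, irreducible and aperiodic chain, and therefore satisfies \eqref{eq:decay}.

The recipe for $W$ is the decoder of the compression algorithm of Ziv and Lempel \cite{ZL}. The encoder cuts a word $w$ from left to right into \emph{phrases}, each being the shortest non-empty prefix of the remainder which is not an earlier phrase. If there is no such prefix, the whole remainder is the last phrase. Let $c(w)$ be the number of phrases, and define
\[
Q(w)=|w|^{-5}\,\big(Nc(w)\big)^{-c(w)}.
\]
Every phrase is obtained by adding one letter to an earlier phrase or to the empty word. Hence at most $c!\,N^c$ words have $c(w)=c$, and for each of them
\begin{equation}\label{eq:PQ}
P(w)\geq\frac{\kappa}{c^4\,c!\,N^c}\geq\kappa\,|w|\,Q(w).
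\end{equation}

\begin{defn}
A driver is \emph{universal} if there is $K$ such that, for every $w\in\Sigma^+$, the word $\rev w$ occurs within its first $K/Q(w)$ letters.
\end{defn}

The definition does not involve any IFS. We show in Lemma~\ref{lem:universal} that $\mu_*$-almost every driver is universal, and so is the explicit sequence which lists all words $\rev w$ in order of non-decreasing $c(w)$. Turning a universal code into a measure, and searching in order of code length, are classical ideas of information theory; see Ryabko \cite{Ryabko} and Levin \cite{Levin}. The geometric question, treated here, is whether \emph{every} ball of an attractor has an address which compresses to about $\log N_r$.

\section{Main results}\label{sec:results}

Our first result needs no separation or smoothness. A function $\omega:\Sigma^+\to[0,\infty)$ is \emph{submultiplicative} if $\omega(uv)\leq\omega(u)\omega(v)$. We call an invariant measure $\mu$ \emph{tame} if there is a submultiplicative $\omega$ with
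\[
\rev\mu([w])\leq\omega(w)\ \text{ for all }w,\qquad\text{and}\qquad\sum_{w\in\Sigma_n}\omega(w)= e^{o(n)}.
\]
All measures satisfying \eqref{eq:decay} are tame, in particular Bernoulli measures and Gibbs measures of H\"older potentials. So are K\"aenm\"aki measures with the Gibbs property, and the laws of stationary chaos games with continuous place-dependent probabilities; see Lemma~\ref{lem:tame}.

\begin{thm}\label{thm:compare}
Let $\F$ be any contracting IFS. For $\mu_*$-almost every $\ii$, every $x_0\in\Lambda$ and every tame measure $\mu$,
\[
T_r(\ii,x_0)\leq\frac{r^{-o(1)}}{m_\mu(r/6)}\qquad\text{as }r\to0.
\]
In particular,
\[
\limsup_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}\leq\inf_{\mu\text{ tame}}\udim\nu_\mu
\quad\text{and}\quad
\liminf_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}\leq\inf_{\mu\text{ tame}}\ldim\nu_\mu .
\]
\end{thm}

Next we describe the systems for which we can match \eqref{eq:trivial}. Lipschitz constants are taken on $\Lambda$. Let
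\[
\delta(\F)=\inf\Big\{s>0:\sum_{g\in S}\Lip(g)^s<\infty\Big\},\qquad S=\{f_w|_\Lambda:w\in\Sigma^+\},
\]
where each map is counted once, however many words represent it.

For invertible affine maps $f_i(x)=A_ix+t_i$, let $A_w=A_{w_1}\cdots A_{w_n}$, and let $\alpha_1\geq\alpha_2\geq\cdots$ denote singular values. Falconer's singular value function is $\varphi^s=\alpha_1\cdots\alpha_{k-1}\alpha_k^{s-k+1}$ for $k-1<s\leq k\leq d$, and $\varphi^s=|\det|^{s/d}$ for $s>d$. It is submultiplicative, and the \emph{affinity dimension} $s_0=\inf\{s:\sum_w\varphi^s(A_w)<\infty\}$ is an upper bound for $\udim\Lambda$; see \cite{Falconer}.

A \emph{sponge} is the attractor of maps $f_i=f_i^1\times\cdots\times f_i^d$, where $f_i^j$ is a similarity of $[0,1]$ into itself with ratio $\lambda_j(i)\in(0,1)$. Extend $\lambda_j$ multiplicatively to words, and put $f_i^J=\prod_{j\in J}f_i^j$. Following the terminology of Das and Simmons \cite{DS}, we call the sponge \emph{good} if the following holds for each non-empty set of the form $J=\{j:\lambda_j(w)>r\}$, with $w$ a possibly empty word and $0<r<1$: any two of the maps $f_i^J$ either coincide or send $(0,1)^J$ to disjoint sets.

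\begin{thm}\label{thm:optimal}
Let $\ii$ be a universal driver, and suppose that $\F$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $\dimM\Lambda=\delta(\F)$.
\item $\Lambda$ is an interval, and the $f_i$ are $C^1$ with non-vanishing derivatives.
\item $\Lambda$ is a good sponge.
\item $\F$ is an invertible affine IFS on $\R^2$ with $\dimM\Lambda=s_0$, and there is a proper closed interval $\CC$ of the projective line such that
\begin{enumerate}[(i)]
\item every $A_i^T$ maps $\CC$ into its interior;
\item $\xi\cdot\Lambda=\{\xi\cdot x:x\in\Lambda\}$ is a non-degenerate interval whenever the direction of $\xi$ is in $\CC$;
\item each extreme point of $\conv\Lambda$ has at most countably many codings.
\end{enumerate}
\end{enumerate}
Then $T_r(\ii,x_0)=N_r\cdot r^{o(1)}$ as $r\to0$, uniformly in $x_0\in\Lambda$.
\end{thm}

\begin{cor}\label{cor:variational}
For every $\F$ as in Theorem~\ref{thm:optimal}, the upper and lower Minkowski dimensions of $\nu_{\mu_*}$ equal those of $\Lambda$. Moreover,
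\[
\udim\Lambda=\lim_{M\to\infty}\udim\nu_{\mu_M}=\inf\{\udim\nu_\mu:\mu\text{ satisfies \eqref{eq:decay}}\}.
\]
\end{cor}

One might expect the hypotheses on self-affine sets to be artefacts of the proof. The next theorem shows that they cannot simply be dropped.

\begin{thm}\label{thm:four}
There are $N$, a probability space of parameters $\theta$, and systems $\F_\theta$ of $N$ invertible affine contractions of $\R^4$, satisfying the strong separation condition and $\udim\Lambda_\theta\leq3$, with the following properties.
\begin{enumerate}[(a)]
\item For every $\ii\in\Sigma$, almost every $\theta$ and every $x_0\in\Lambda_\theta$,
\[
\liminf_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}\geq3.4 .
\]
\item For almost every $\theta$, every tame measure $\mu$ satisfies $\ldim\nu_\mu\geq3.4$.
\end{enumerate}
\end{thm}

By Fubini's theorem, (a) also applies to any random driver chosen independently of $\theta$. A driver fitted to $\theta$ does have exponent at most $3$: for $k=1,2,\ldots$, list one address of length $O(k)$ for each point of a minimal $2^{-k}$-net, as in \cite{LSS1}. In (b) the measure may depend on $\theta$, so the variational formula of Corollary~\ref{cor:variational} fails for these sets.

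\subsection{Examples with optimal rate}

\subsubsection{Conformal systems}
Condition (a) holds for self-similar and self-conformal sets with the open set condition, and for self-similar sets with weak separation \cite{Zerner}. It holds for any self-similar set whose dimension equals its similarity dimension. On the line, this covers all systems of similarity dimension at most $1$ without exact overlaps. That was proved by Hochman \cite{Hochman} for algebraic parameters, and recently in general \cite{OpenAI,KK}.

\subsubsection{Bernoulli convolutions}
Condition (b) allows arbitrary overlaps. For the systems $\{\lambda x-1,\lambda x+1\}$ with $1/2<\lambda<1$, every Bernoulli measure has exponent at least $\log2/\log(1/\lambda)$, see \cite{BJK}, and this tends to infinity as $\lambda\to1$. A universal driver has exponent $1$ for all $\lambda$ at once.

\subsubsection{Carpets and sponges}
Condition (c) covers the carpets of Bedford--McMullen, Lalley--Gatzouras and Bara\'nski, and their analogues in all dimensions. In particular, the one mixing measure $\mu_*$ gives the Minkowski dimension of every Bedford--McMullen carpet with $N$ maps. This answers the last question of \cite[Section 6]{BJK}.

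\subsubsection{Other self-affine sets}
Condition (a) holds when $\dimM\Lambda=s_0\leq1$. If $s_0\leq 1$ and $\|A_i\|<1/2$, this is so for almost all translations \cite{Falconer,Solomyak}. Condition (d) deals with $s_0\geq1$. Here (i) holds for matrices with positive entries, (ii) holds for connected sets not contained in a line, and (iii) holds whenever $\pi$ is finite-to-one. Given (i), the equality $\dimM\Lambda=s_0$ follows from strong irreducibility and the strong open set condition \cite{BHR}.

\subsection*{Structure of paper}
Section~\ref{sec:compare} contains the compression estimate and the proof of Theorem~\ref{thm:compare}. Theorem~\ref{thm:optimal} and its corollary are proved in Section~\ref{sec:optimal}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}. Section~\ref{sec:questions} lists the cases left open. The letters $C$ and $K$ denote constants which may change from line to line.

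\section{Compression, proof of Theorem~\ref{thm:compare}}\label{sec:compare}

A $\mu_*$-random driver consists of a finite word followed by $\rev{W_1}\rev{W_2}\ldots$. By the law of large numbers, almost surely there is $K$ such that
\begin{equation}\label{eq:lln}
\text{for every $n\geq1$, the block $\rev{W_n}$ ends before time $Kn$.}
\end{equation}
Note also that if an occurrence of $\rev w$ ends at time $t$, then $x_t\in f_w(\Lambda)$.

\begin{lma}\label{lem:universal}
Almost every driver with respect to $\mu_*$ is universal. So is the concatenation of all words $\rev w$ in order of non-decreasing $c(w)$.
\end{lma}

\begin{proof}
Let $n(w)=\lceil2|w|\log N/P(w)\rceil$. The probability that $w$ is not among $W_1,\ldots,W_{n(w)}$ is at most $N^{-2|w|}$, which is summable over $w\in\Sigma^+$. Almost surely this happens for only finitely many $w$, and these words occur later. By \eqref{eq:PQ} we have $n(w)\leq C/Q(w)$, so \eqref{eq:lln} gives the first claim. For the second, the words with at most $c$ phrases have total length at most $\sum_{j\leq c}j^2j!\,N^j\leq c^3(Nc)^c$.
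\end{proof}

A \emph{weight} is a submultiplicative function $\omega$ with $\|\omega\|:=\sum_{w\in\Sigma^+}\omega(w)<\infty$. We give the empty word weight $1$. The next lemma is a form of Ziv's inequality \cite[Section 13.5]{CT}, with submultiplicativity in place of the Markov property.

\begin{lma}\label{lem:ziv}
For all $k,Z\geq1$ there is $C=C(N,k,Z)$ with the following property. If $\omega_1,\ldots,\omega_k$ are weights with $\|\omega_j\|\leq Z$, and $w=u_1\ldots u_k\in\Sigma^+$ has length at most $n$, where $n\geq2$, then
\[
Q(w)\geq e^{-Cn/\log n}\prod_{j=1}^k\omega_j(u_j).
\]
\end{lma}

\begin{proof}
Let $c=c(w)$. The phrases of $w$ are distinct, except possibly for the last one. So $O(\sqrt n)$ of them are shorter than $\frac12\log_Nn$, and at most $2n/\log_Nn$ are not. Hence $c\leq Cn/\log n$.

Cut the phrases further at the boundaries between the $u_j$. This produces pieces $z_1,\ldots,z_{c'}$ with $c\leq c'\leq c+k$. At most $2(k-1)$ pieces are not whole phrases, so no word occurs more than $2k$ times as a piece. Put $t_l=\omega_j(z_l)$ if the piece $z_l$ lies in $u_j$. Then $\sum_lt_l\leq2k\sum_j\|\omega_j\|\leq 2k^2Z$. By submultiplicativity and the inequality of arithmetic and geometric means,
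\[
\prod_{j=1}^k\omega_j(u_j)\leq\prod_{l=1}^{c'}t_l\leq\Big(\frac{2k^2Z}{c'}\Big)^{c'}\leq(2k^2Z)^{c+k}c^{-c}\leq(2k^2Z)^{c+k}N^cn^5\,Q(w).
\]
The bound on $c$ completes the proof.
\end{proof}

\begin{lma}\label{lem:tame}
If $\mu$ is tame, then
\begin{equation}\label{eq:dominate}
\rev\mu([w])\leq e^{o(n)}P(w)\qquad\text{uniformly in }w\in\Sigma_n .
\end{equation}
An invariant measure $\mu$ is tame in each of the following cases:
\begin{enumerate}[(1)]
\item $\mu([uv])\leq C\mu([u])\mu([v])$ for all $u,v$, which holds under \eqref{eq:decay};
\item $\rev\mu([w])\leq C\varphi^{s_0}(A_w)$ for all $w$;
\item $\mu$ is the law of the driver of a stationary Markov chain on $\Lambda$ which moves from $x$ to $f_i(x)$ with probability $p_i(x)$, where the $p_i$ are continuous.
\end{enumerate}
\end{lma}

\begin{proof}
If $\omega$ witnesses tameness, then $\omega(w)e^{-\varepsilon|w|}$ is a weight for every $\varepsilon>0$. Lemma~\ref{lem:ziv} with $k=1$ and \eqref{eq:PQ} give \eqref{eq:dominate}.

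We may assume that $C\geq1$. In case (1) take $\omega(w)=C\rev\mu([w])$. In case (2) take $\omega(w)=C\varphi^{s_0}(A_w)$, recalling that $s_0$ is the zero of the singular value pressure. In case (3) take $\omega(w)=\max_\Lambda p_w$, where
\[
p_w(x)=\prod_{j=1}^np_{w_j}(f_{w_{j+1}\ldots w_n}(x)).
\]
This dominates $\rev\mu([w])$, and it is submultiplicative because $p_{uv}(x)=p_u(f_v(x))p_v(x)$. Let $\eta_l$ be the largest oscillation of the $p_i$ on subsets of $\Lambda$ of diameter at most $\rho^l|\Lambda|$. Then $\omega(w)\leq\prod_j\big(p_{w_j}(f_{w_{j+1}\ldots w_n}(x_0))+\eta_{n-j}\big)$. Summing over $w_1$, then $w_2$, and so on, we get $\sum_{w\in\Sigma_n}\omega(w)\leq\prod_{l<n}(1+N\eta_l)=e^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Let $r_k=2^{-k}$, and let $L=L_k$ be the least integer $L\geq k$ with $\rho^L|\Lambda|<r_k$. Then $L=O(k)$. For each $w\in\Sigma_L$ choose $y_w\in f_w(\Lambda)$, and set
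\[
S_w=\{v\in\Sigma_L:f_v(\Lambda)\cap B(y_w,r_k)\neq\emptyset\},\qquad q_k=\min_{w\in\Sigma_L}\sum_{v\in S_w}P(v)>0.
\]
Let $n_k=\lceil2L\log N/q_k\rceil$. The probability that some $S_w$ contains none of $W_1,\ldots,W_{n_k}$ is at most $N^Le^{-q_kn_k}\leq N^{-k}$. So almost surely, for all large $k$, every $S_w$ contains one of these words.

If $W_j\in S_w$, then at the end of the $j$-th block the orbit is within distance $2r_k$ of $y_w$. Every point of $\Lambda$ is at distance less than $r_k$ from some $y_w$. By \eqref{eq:lln}, almost surely
\[
T_{3r_k}(\ii,x_0)\leq Kk/q_k\qquad\text{for all large $k$ and all }x_0\in\Lambda.
\]
This event does not involve $\mu$. If $\mu$ is tame, then \eqref{eq:dominate} gives
\[
m_\mu(r_k)\leq\min_{w\in\Sigma_L}\sum_{v\in S_w}\rev\mu([v])\leq e^{o(k)}q_k .
\]
Given $r$, choose $k$ with $3r_k\leq r<6r_k$, and use the monotonicity of $T_r$ and $m_\mu$.
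\end{proof}

\section{Optimal rate, proof of Theorem~\ref{thm:optimal}}\label{sec:optimal}

We first reduce the theorem to a geometric property of the IFS, and then verify this property in each of the four cases.

\begin{defn}\label{def:compressible}
The system $\F$ is \emph{compressible} if for every $\varepsilon>0$ there are constants $k,Z,C\geq1$ such that the following holds for all small $r$ and all $x\in\Lambda$. There are weights $\omega_1,\ldots,\omega_k$ with $\|\omega_j\|\leq Z$, and a word $w=u_1\ldots u_k\in\Sigma^+$, such that
\[
|w|\leq C\log(1/r),\qquad f_w(\Lambda)\subset B(x,Cr),\qquad\prod_{j=1}^k\omega_j(u_j)\geq\frac{r^\varepsilon}{N_r}.
\]
\end{defn}

The weights may depend on $x$ and $r$. Different parts of $w$ may use different weights, and this is what is needed for self-affine sets.

\begin{prop}\label{prop:reduction}
If $\F$ is compressible, then the conclusions of Theorem~\ref{thm:optimal} and Corollary~\ref{cor:variational} hold.
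\end{prop}

\begin{proof}
Fix $\varepsilon>0$, and let $w$ be the word associated with $x$ and $r$. For small $r$, Lemma~\ref{lem:ziv} gives $Q(w)\geq r^{2\varepsilon}/N_r$. A universal driver therefore brings the orbit into $B(x,Cr)$ by time $Kr^{-2\varepsilon}N_r$. As $x$ was arbitrary,
\[
T_{Cr}(\ii,x_0)\leq Kr^{-2\varepsilon}N_r .
\]
In $\R^d$ the ratio $N_r/N_{Cr}$ is bounded. Together with \eqref{eq:trivial}, this proves $T_r=N_r\cdot r^{o(1)}$. Similarly, \eqref{eq:mustar} and \eqref{eq:PQ} give $m_{\mu_*}(Cr)\geq r^{3\varepsilon}/N_r$ for small $r$, which is the claim about $\nu_{\mu_*}$.

For $\mu_M$ with $M\geq2$, cut each $u_j$ into pieces of length at most $M$, using at most $|w|/M+k$ pieces in total. By \eqref{eq:PQ} and Lemma~\ref{lem:ziv}, a piece $z$ of $u_j$ satisfies $P(z)\geq e^{-C'M/\log M}\omega_j(z)$, where $C'$ depends only on $N$ and $Z$. Conditioning on $|W|\leq M$ only increases this probability. The driver begins with $\rev w$ if it starts at the beginning of a block and its first blocks are the reversed pieces, in reverse order. Hence
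\[
\rev{\mu_M}([w])\geq\frac1M\exp\Big(-\frac{C'(|w|+kM)}{\log M}\Big)\prod_{j=1}^k\omega_j(u_j).
\]
It follows that $\udim\nu_{\mu_M}\leq\udim\Lambda+\varepsilon+CC'/\log M$. Let $M\to\infty$ and then $\varepsilon\to0$.
\end{proof}

A set $\LL\subset\Sigma^+$ is \emph{factorial} if it contains all non-empty subwords of its elements. If $\LL$ is factorial and $\omega$ is submultiplicative, then $\omega\mathbf 1_\LL$ is submultiplicative.

\subsection{Conformal and overlapping systems, cases (a) and (b)}

In case (a), order words first by length and then lexicographically. Let $\LL$ consist of the least word representing each element of $S$. Replacing a subword by a smaller word with the same map produces a smaller word with the same map, so $\LL$ is factorial. For $s>\delta(\F)$, the function $\omega_1(w)=\Lip(f_w)^s\mathbf 1_\LL(w)$ is therefore a weight. So is $\omega_2=\mathbf 1_{\Sigma_1}$.

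Given $x\in\Lambda$ and $r<1$, take a coding of $x$, and let $vi$ be its shortest prefix with $\Lip(f_{vi})<r$. Here $i$ is a letter and $v$ may be empty. Let $u\in\LL$ represent the same map as $v$, with $u$ empty if $v$ is. Then $|ui|\leq C\log(1/r)$, the set $f_{ui}(\Lambda)$ contains $x$ and has diameter less than $r|\Lambda|$, and
\[
\omega_1(u)\,\omega_2(i)\geq r^s.
\]
Since $N_r=r^{-\delta(\F)+o(1)}$ and $s>\delta(\F)$ is arbitrary, $\F$ is compressible.

In case (b), fix $\varepsilon>0$. Choose a minimal set $F\subset\Sigma_\ell$ such that the intervals $f_b(\Lambda)$, $b\in F$, cover $\Lambda$. Among three intervals with a common point, one is contained in the union of the others. So $\sum_{b\in F}|f_b(\Lambda)|\leq2|\Lambda|$. The chain rule and the uniform continuity of $\log|f_i'|$ give $\Lip(f_b)\leq e^{o(\ell)}|f_b(\Lambda)|$. For large $\ell$ we obtain
\[
\sum_{b\in F}\Lip(f_b)^{1+\varepsilon}\leq e^{o(\ell)}\rho^{\varepsilon\ell}\leq\tfrac12 .
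\]
Let $\LL$ be the factorial set of all subwords of concatenations of elements of $F$. A word in $\LL$ is such a concatenation, with fewer than $\ell$ extra letters at each end. Hence $\sum_{w\in\LL}\Lip(f_w)^{1+\varepsilon}\leq C\sum_{k\geq0}2^{-k}$, and $\omega_1(w)=\Lip(f_w)^{1+\varepsilon}\mathbf 1_\LL(w)$ is a weight. Since $\Lambda=\bigcup_{b\in F}f_b(\Lambda)$, every point has a coding in $F^\N$. Apply the argument of case (a) to this coding, with $u=v$ and $s=1+\varepsilon$. As $N_r$ is comparable to $1/r$, the system is compressible.

\subsection{Sponges, case (c)}

We use the method of types, which Kolossv\'ary \cite{Kolossvary} applied to the dimension theory of sponges. No formula for the dimension is needed.

Let $x=\pi(\jj)$ and let $r<1$ be small. The sets $J_n=\{j:\lambda_j(\jj|n)>r\}$ decrease from $J_0=\{1,\ldots,d\}$, and first become empty at some $L\leq C\log(1/r)$. Let $I_1\supsetneq\cdots\supsetneq I_k$ be their non-empty values, so that $k\leq d$. Write $\jj|L=u_1\ldots u_k$, where the $(n+1)$-st letter belongs to $u_m$ if $J_n=I_m$. For a coordinate $j$, let $m(j)$ be the largest $m$ with $j\in I_m$. Then $u_1\ldots u_{m(j)}$ is the shortest prefix of $\jj$ on which $\lambda_j$ is at most $r$. With $\lambda_{\min}=\min_{i,j}\lambda_j(i)$, this gives
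\begin{equation}\label{eq:sides}
\lambda_{\min}r<\lambda_j(u_1\ldots u_{m(j)})\leq r .
\end{equation}

Replace each letter $i$ of $u_m$ by the least letter $i'$ with $f_{i'}^{I_m}=f_i^{I_m}$. Call the resulting word $v_m$, and put $v=v_1\ldots v_k$. For any $v'=v_1'\ldots v_k'$ in which each $v_m'$ is a rearrangement of $v_m$, define the box
\[
R(v')=\prod_{j=1}^df^j_{v_1'\ldots v'_{m(j)}}([0,1])\supset f_{v'}(\Lambda).
\]
We have $j\in I_m$ for all $m\leq m(j)$. So the side lengths of $R(v')$ are the numbers in \eqref{eq:sides}, and $x\in R(v)$. In particular $f_v(\Lambda)\subset B(x,2\sqrt d\,r)$.

Suppose that two rearrangements first differ in the $m$-th part, in letters $i\neq i'$ following a common prefix $p$. By the choice of letters, $f_i^{I_m}\neq f_{i'}^{I_m}$. As the sponge is good, $f_{pi}^{I_m}$ and $f_{pi'}^{I_m}$ send the open cube to disjoint sets. These sets contain the $I_m$-projections of the interiors of the two boxes. Thus the boxes $R(v')$ have disjoint interiors. They all meet $\Lambda$, so a comparison of volumes gives
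\[
\prod_{m=1}^kM_m\leq CN_r,
\]
where $M_m$ is the number of distinct rearrangements of $v_m$.

Let $p_m(i)$ be the frequency of the letter $i$ in $v_m$, and extend $p_m$ multiplicatively to words. The standard estimate for the size of a type class \cite[Theorem 11.1.3]{CT} states that $M_m\,p_m(v_m)\geq(|v_m|+1)^{-N}$. For $0<\eta<1$, the function $\omega_m(w)=p_m(w)e^{-\eta|w|}$ is a weight with $\|\omega_m\|\leq1/\eta$, and
\[
\prod_{m=1}^k\omega_m(v_m)\geq\frac{e^{-\eta L}}{C(L+1)^{Nd}N_r}.
\]
Taking $\eta$ small in terms of $\varepsilon$, and adding empty factors if $k<d$, shows that $\F$ is compressible.

\subsection{Dominated planar systems, case (d)}

A cylinder set is now long and thin. The first part of the word will select such a cylinder, and the second will select a position along it. For the second part we construct a subshift, of dimension close to $1$, whose image has the same projections as $\Lambda$ in all directions of $\CC$.

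We write $\xi\in\CC$ if $\xi$ is a non-zero vector with direction in $\CC$. Hypothesis (i) has two standard consequences. First, each $A_i^T$ is a strict contraction in the Hilbert metric of the interior of $\CC$, so the diameter of $A_w^T\CC$ tends to zero uniformly as $|w|\to\infty$. Second,
\begin{equation}\label{eq:cone}
|A_w^T\xi|\geq C^{-1}\|A_w\|\qquad\text{for all $w$ and all unit }\xi\in\CC.
\end{equation}
Indeed, let $e_1,e_2$ be the unit vectors bounding one half of the cone over $\CC$. Then $\pm A_{w_1}^T\xi=t_1e_1+t_2e_2$ with $t_1,t_2\geq C^{-1}$. The matrix $B=A_{w_2\ldots w_n}^T$ maps this half-cone into itself or its negative, where the norm is comparable to a linear functional. So $|A_w^T\xi|$ is at least a constant multiple of $|Be_1|+|Be_2|$, and hence of $\|B\|\geq\|A_w\|$.

For a unit vector $\xi\in\CC$, put $I_w(\xi)=\xi\cdot f_w(\Lambda)$. This is a translate of $(A_w^T\xi)\cdot\Lambda$. By (ii) it is an interval, and its endpoints are continuous in $\xi$. The width of $\Lambda$ is bounded below on $\CC$ by compactness, so \eqref{eq:cone} gives
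\begin{equation}\label{eq:length}
|I_w(\xi)|\geq C^{-1}\|A_w\| .
\end{equation}

As in case (b), one projection can be covered economically. The point of the next lemma is that the cover can be made to survive a perturbation of the direction.

\begin{lma}\label{lem:robust}
Let $\varepsilon>0$ and let $\xi\in\CC$ be a unit vector. There is a finite set $F\subset\Sigma^+$ with $\sum_{b\in F}\|A_b\|^{1+\varepsilon}\leq1/2$ such that
\begin{equation}\label{eq:cover}
\xi'\cdot\Lambda=\bigcup_{b\in F}\xi'\cdot f_b(\Lambda)
\end{equation}
for all $\xi'\in\CC$ with direction sufficiently close to that of $\xi$.
\end{lma}

\begin{proof}
Let $U$ be the union of the interiors of the intervals $I_b(\xi)$, $b\in\Sigma_\ell$. Choose a minimal $F_0\subset\Sigma_\ell$ for which these interiors still cover $U$. No point lies in three of them, so $\sum_{b\in F_0}\|A_b\|\leq C$ by \eqref{eq:length}, with $C$ independent of $\ell$. Fix $\ell$ so large that $\sum_{b\in F_0}\|A_b\|^{1+\varepsilon}\leq C\rho^{\varepsilon\ell}\leq1/4$.

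For $b\in\Sigma_\ell$, let $E_b$ be the set of extreme points of $\conv\Lambda$ at which $z\mapsto(A_b^T\xi)\cdot z$ is maximal or minimal. We are in the plane, so $E_b$ has at most four points. By (iii), the compact set $\pi^{-1}(E_b)$ is countable. It can therefore be covered by finitely many cylinders $[y]$, $y\in Y_b$, with $\sum_{y\in Y_b}\|A_y\|\leq N^{-\ell}/4$. The set
\[
F=F_0\cup\{by:b\in\Sigma_\ell,\ y\in Y_b\}
\]
satisfies the required bound.

Suppose that \eqref{eq:cover} fails along a sequence of unit vectors $\xi_n\to\xi$, and let $t_n\in\xi_n\cdot\Lambda$ be an uncovered point. Passing to a subsequence, we may assume that $t_n\to t$ and that $t_n\in I_b(\xi_n)$ for one fixed $b\in\Sigma_\ell$. If $t\in U$, then $t$ is interior to $I_{b'}(\xi)$ for some $b'\in F_0$, and so $t_n\in I_{b'}(\xi_n)$ for large $n$. This is impossible. Hence $t$ is an endpoint of $I_b(\xi)$. We treat the right endpoint, the other case being symmetric.

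Let $z_n\in\Lambda$ be an extreme point of $\conv\Lambda$ which maximises $(A_b^T\xi_n)\cdot z$. The extreme points of a planar compact convex set form a closed set, so every accumulation point of $(z_n)$ lies in $E_b$. Codings of the $z_n$ thus accumulate only in $\pi^{-1}(E_b)$. Along a further subsequence, $z_n\in f_y(\Lambda)$ for one fixed $y\in Y_b$. Then $I_{by}(\xi_n)$ has the same right endpoint as $I_b(\xi_n)$. This endpoint is at least $t_n$, and its distance from $t_n$ tends to zero. By \eqref{eq:length}, the length of $I_{by}(\xi_n)$ is bounded below. So $t_n\in I_{by}(\xi_n)$ for large $n$, a contradiction.
\end{proof}

\begin{lma}\label{lem:subshift}
For every $\varepsilon>0$ there is a factorial set $\LL$ with $\sum_{w\in\LL}\|A_w\|^{1+\varepsilon}<\infty$ and the following property. For all $\xi\in\CC$ and $y\in\Lambda$ there is $\jj\in\Sigma$, with all its prefixes in $\LL$, such that $\xi\cdot\pi(\jj)=\xi\cdot y$.
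\end{lma}

\begin{proof}
The neighbourhoods given by Lemma~\ref{lem:robust} form an open cover of $\CC$. Choose $m$ so that, for each $w\in\Sigma_m$, the diameter of $A_w^T\CC$ is less than a Lebesgue number of this cover. For each such $w$ we obtain a set $F_w$ for which \eqref{eq:cover} holds on all of $A_w^T\CC$.

Call a sequence $b_0b_1b_2\ldots$ \emph{admissible} if $b_0\in\Sigma_m$ and, for each $k$, we have $b_{k+1}\in F_w$, where $w$ consists of the last $m$ letters of $b_0\ldots b_k$. Let $\LL$ be the set of subwords of admissible sequences. A word in $\LL$ consists of some number $k\geq0$ of consecutive blocks other than $b_0$, with boundedly many extra letters at each end. Given the $m$ letters which precede these blocks, the sum of $\prod\|A_b\|^{1+\varepsilon}$ over all choices of the $k$ blocks is at most $2^{-k}$. Hence
\[
\sum_{w\in\LL}\|A_w\|^{1+\varepsilon}\leq CN^m\sum_{k\geq0}2^{-k}<\infty .
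\]

Now let $\xi$ and $y$ be given, and write $y=f_{b_0}(y_0)$ with $b_0\in\Sigma_m$ and $y_0\in\Lambda$. Suppose that $p=b_0\ldots b_k$ and $y_k\in\Lambda$ satisfy $\xi\cdot f_p(y_k)=\xi\cdot y$. Let $w$ consist of the last $m$ letters of $p$. Then $\xi'=A_p^T\xi$ lies in $A_w^T\CC$. By \eqref{eq:cover}, there are $b_{k+1}\in F_w$ and $y_{k+1}\in\Lambda$ with $\xi'\cdot f_{b_{k+1}}(y_{k+1})=\xi'\cdot y_k$. This means that $\xi\cdot f_{pb_{k+1}}(y_{k+1})=\xi\cdot y$. By induction we obtain an admissible sequence $\jj$, and in the limit $\xi\cdot\pi(\jj)=\xi\cdot y$.
\end{proof}

We can now show that $\F$ is compressible. By (ii), $s_0=\dimM\Lambda\geq1$. Fix $\varepsilon>0$, let $s=s_0+\varepsilon$, and consider the weights
\[
\omega_1(w)=\varphi^s(A_w),\qquad\omega_2(w)=\|A_w\|^{1+\varepsilon}\mathbf 1_\LL(w).
\]
Let $x\in\Lambda$, and let $u$ be the shortest prefix of a coding of $x$ with $\alpha_2(A_u)\leq r$. Write $x=f_u(y)$ with $y\in\Lambda$, and abbreviate $\alpha_i=\alpha_i(A_u)$. The least singular value is supermultiplicative, so $C^{-1}r\leq\alpha_2\leq r$.

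Fix a unit vector $\xi_0\in\CC$, put $\xi=A_u^T\xi_0/|A_u^T\xi_0|$, and let $e$ be a unit vector orthogonal to $\xi$. Then $A_ue$ is orthogonal to $\xi_0$, and so
\[
\alpha_1\alpha_2=|\det A_u|=|A_ue|\,|\xi_0\cdot A_u\xi|=|A_ue|\,|A_u^T\xi_0| .
\]
By \eqref{eq:cone}, $|A_ue|\leq C\alpha_2$. Therefore
\begin{equation}\label{eq:thin}
|A_uh|\leq\alpha_1|\xi\cdot h|+C\alpha_2|h|\qquad\text{for all }h\in\R^2 .
\end{equation}

Apply Lemma~\ref{lem:subshift} to $\xi$ and $y$, and let $v$ be the shortest prefix of the resulting sequence $\jj$ with $\|A_v\|\leq\alpha_2/\alpha_1$. Then $\|A_v\|\geq C^{-1}\alpha_2/\alpha_1$, and $|uv|\leq C\log(1/r)$. For $z\in\Lambda$, the vector $h=f_v(z)-y$ satisfies $|h|\leq|\Lambda|$ and
\[
|\xi\cdot h|=|\xi\cdot(f_v(z)-\pi(\jj))|\leq\|A_v\|\,|\Lambda| .
\]
By \eqref{eq:thin}, $f_{uv}(\Lambda)\subset B(x,Cr)$. Finally, in the plane $\varphi^s\geq\alpha_1\alpha_2^{s-1}$ for all $s\geq1$, so
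\[
\omega_1(u)\,\omega_2(v)\geq C^{-1}\alpha_1\alpha_2^{s-1}\Big(\frac{\alpha_2}{\alpha_1}\Big)^{1+\varepsilon}\geq C^{-1}\alpha_2^{s+\varepsilon}\geq C^{-1}r^{s_0+2\varepsilon}.
\]
Since $N_r=r^{-s_0+o(1)}$ and $\varepsilon$ is arbitrary, $\F$ is compressible. By Proposition~\ref{prop:reduction}, this completes the proofs of Theorem~\ref{thm:optimal} and Corollary~\ref{cor:variational}.\qed

\section{Self-affine sets in \texorpdfstring{$\R^4$}{R4}, proof of Theorem~\ref{thm:four}}\label{sec:four}

In the previous section, reaching the tip of a thin cylinder cost no more than reaching any other position along it. We now make the tip expensive. The attractor will contain a large Cantor set on a paraboloid, and the tip will be the image of a point of this Cantor set which depends on the parameter. The tip contributes only one ball to the covering number, but a driver which does not know the parameter has to try all the candidates.

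\subsection{Construction}
Let $\lambda<1/100$ be small. The ball $B(0,1/2)\subset\R^3$ contains $(\pi/384+o(1))\lambda^{-3}$ points of the lattice $4\lambda\mathbb Z^3$. So we can choose disjoint sets $D,D'$ of these points with
\[
\#D=\lfloor10^{-3}\lambda^{-3}\rfloor,\qquad\#D'=\lfloor10^{-3}\lambda^{-2}\rfloor .
\]
The alphabet is $D\cup D'$. Let $\ba=a_1a_2\ldots$ be uniformly distributed in $D^\N$, and put $\theta=\sum_{n\geq1}\lambda^{n-1}a_n$. Then $|\theta|\leq1$. On $\R^3\times\R$, with coordinates $(y,q)$, define
\begin{align*}
f_a(y,q)&=\big(\lambda y+a,\ \lambda^2(q-|y-\theta|^2)+|\lambda y+a-\theta|^2\big),&&a\in D,\\
f_b(y,q)&=\big(\lambda y+b,\ q/10+5\big),&&b\in D'.
\end{align*}
The quadratic terms in $f_a$ cancel. Thus $f_a$ is affine, with invertible linear part
\[
(y,q)\mapsto\big(\lambda y,\ \lambda^2q+2\lambda(a-(1-\lambda)\theta)\cdot y\big)
\]
of norm at most $5\lambda$. Consequently
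\[
\sum_{i\in D\cup D'}\varphi^3(A_i)\leq\#D\cdot(5\lambda)^3+\#D'\cdot\frac{\lambda^2}{10}<1,
\]
and $\udim\Lambda_\theta\leq s_0\leq3$.

Let $h(y,q)=q-|y-\theta|^2$. All the maps send the compact set $\{|y|\leq1,\ 0\leq h\leq6\}$ into itself. Indeed, $h\circ f_a=\lambda^2h$. On this set $0\leq q\leq10$, so after applying $f_b$ we have $5\leq q\leq 6$ and $1\leq h\leq6$. Hence
\begin{equation}\label{eq:above}
q\geq|y-\theta|^2\qquad\text{on }\Lambda_\theta .
\end{equation}
The identity $h\circ f_a=\lambda^2h$ also shows that $\pi(\ba)=(\theta,0)$.

The $y$-coordinate of $\pi(\jj)$ is $\sum_n\lambda^{n-1}j_n$. If two sequences first differ in the $n$-th place, then these coordinates are at distance at least $\lambda^{n-1}(4\lambda-2\lambda)=2\lambda^n$. In particular $\pi$ is injective, which is the strong separation condition.

Let $m=m(n)$ be the largest integer with $\lambda^{2m}\geq(10\lambda)^n$.

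\begin{lma}\label{lem:tip}
Let $u\in(D')^n$. If $\pi(\jj)\in B(\pi(u\ba),\lambda^n)$, then $\jj$ begins with $ua_1\ldots a_m$.
\end{lma}

\begin{proof}
Comparing $y$-coordinates shows that $\jj$ begins with $u$. Let $(y,q)=\pi(\sigma^n\jj)$. The last coordinates of $\pi(\jj)=f_u(y,q)$ and $\pi(u\ba)=f_u(\theta,0)$ differ by $10^{-n}q$. Hence $q<(10\lambda)^n\leq\lambda^{2m}$, and \eqref{eq:above} gives $|y-\theta|<\lambda^m$. So $\sigma^n\jj$ and $\ba$ agree in their first $m$ places.
\end{proof}

Put $G_n=(\#D')^n(\#D)^m$. The limit of $\log G_n/(n\log(1/\lambda))$ as $n\to\infty$ tends to $2+\frac32$ as $\lambda\to0$. We fix $\lambda$ so small that $\#D'\geq2$ and
\begin{equation}\label{eq:G}
G_n\geq\lambda^{-3.45n}\qquad\text{for all large }n.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:four}}

(a) Fix $\ii$, and let $t_n=\lambda^{-3.4n}$. Consider the words $i_ti_{t-1}\ldots i_{t-n-m+1}$ for $n+m\leq t\leq t_n$. There are at most $t_n$ of them. Whatever $\theta$ and $x_0$ are, these words are the initial segments of the codings of the corresponding points $x_t$.

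Call $v\in D^m$ \emph{frequent} if $uv$ is one of these words for at least half of all $u\in(D')^n$. At most $2t_n/(\#D')^n$ words are frequent. So $a_1\ldots a_m$ is frequent with probability at most $2t_n/G_n$, which is summable by \eqref{eq:G}. Almost surely, it is not frequent for any large $n$.

For such $n$, Lemma~\ref{lem:tip} shows that more than half of the balls $B(\pi(u\ba),\lambda^n)$, $u\in(D')^n$, contain no point $x_t$ with $n+m\leq t\leq t_n$. By the same lemma, each of the $n+m$ earlier points of the orbit lies in at most one of these balls. Since $n+m<(\#D')^n/2$ for large $n$, some ball is missed altogether. Thus $T_{\lambda^n}(\ii,x_0)>\lambda^{-3.4n}$ for all large $n$, and (a) follows from the monotonicity of $T_r$.

(b) Call $v\in D^m$ \emph{heavy} if $\sum_{u\in(D')^n}P(uv)\geq n^2/(\#D)^m$. Since $P$ is a probability distribution, the proportion of heavy words is at most $n^{-2}$. Almost surely, $a_1\ldots a_m$ is not heavy for any large $n$, and then some $u\in(D')^n$ satisfies $P(ua_1\ldots a_m)\leq n^2/G_n$. If $\mu$ is any tame measure, Lemma~\ref{lem:tip}, \eqref{eq:dominate} and \eqref{eq:G} give
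\[
m_\mu(\lambda^n)\leq\rev\mu([ua_1\ldots a_m])\leq e^{o(n)}\lambda^{3.45n}.
\]
As $m_\mu$ is monotone, $\ldim\nu_\mu\geq3.4$.\qed

\section{Open questions}\label{sec:questions}

Theorems~\ref{thm:optimal} and~\ref{thm:four} do not determine exactly where universality ends. The following cases remain open.

\begin{ques}
Are universal drivers optimal for every self-similar set on the line? We do not know this in general when the similarity dimension exceeds the dimension of the set, weak separation fails, and the attractor is not an interval.
\end{ques}

\begin{ques}
Is there a driver which is optimal for all strongly separated self-affine sets in $\R^2$, or in $\R^3$? In particular, can hypothesis (ii) be removed from Theorem~\ref{thm:optimal}(d)?
\end{ques}

\begin{ques}
How small can the factor $r^{o(1)}$ in Theorem~\ref{thm:optimal} be made by one driver, for instance over all self-similar sets with $N$ maps and the open set condition?
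\end{ques}

\end{document}
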